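\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\wtg}{\widetilde{\gamma}}
\newcommand{\gr}{\widetilde{\gamma}_r}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gm}{\underline{\Gamma}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\sech}{\mathrm{sech}}

\begin{document}

\title{Production of sterile species in a medium with an arbitrary history:\\ a convergent solution and sharp bounds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the production of sterile species by mixing with damped active species when the potentials, mixing terms and collision rates are arbitrary functions of time. The sterile occupation is fixed by an optical depth $\D$, which we obtain as the limit of a sequence of solutions of linear problems. The first term, $\D_1$, is an explicit double integral. If the damping ratio at resonance never falls below $\gr\geq 1$, then $\D/\D_1$ lies between $(1+q)^{-1}$ and $1+q$, with $q=(\gr-\sqrt{\gr^2-1})^2$, and the $\ell$-th term has logarithmic error at most $q^\ell$. These bounds do not depend on the elapsed time, the number of species or the speed at which the medium changes. The constant $1+q$ and the threshold $\gr=1$ are \emph{optimal}, and a computable criterion extends the result to weaker damping. For \emph{any} strength of damping, changing the collision rates by at most a factor $R$ changes the sterile occupation by at most a factor $R$. We also determine all the ways in which the occupation can depend on the overall damping strength. The static laws $\propto\Gamma$ and $\propto1/\Gamma$ are the extreme cases, so quantum Zeno suppression does not by itself reduce the uncertainty from hadronic opacities.
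\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Sterile neutrinos with keV masses are dark matter candidates that can be produced from the primordial plasma by mixing alone, either away from resonance\cite{DW} or at an MSW resonance driven by a lepton asymmetry\cite{SF,AFP}. The same collisions that replenish the active neutrinos also destroy their coherence with the sterile ones. The competition between these effects is described by quantum kinetic equations\cite{stodolsky,sigl}.

Boyanovsky\cite{boya} solved a model of this process with one active and one sterile species in a \emph{static} medium. The dynamics is governed by $\wtg=\Gamma/2\Delta E$, where $\Gamma$ is the active interaction rate and $\Delta E$ the undamped oscillation frequency in the medium. The slow relaxation rate is proportional to $\Gamma$ for $\wtg\ll1$. For $\wtg\gg1$ it is proportional to $1/\Gamma$, which is the quantum Zeno effect, and the sterile occupation obeys a rate equation. That work also derived the kinetic equations of the model, and argued that Zeno suppression lessens the uncertainties of the QCD epoch.

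Cosmological calculations must follow a medium that changes, and they usually replace the kinetic equations by a local rate equation\cite{AFP,GL,venu}. This reduction was examined in refs.\cite{KF,johns}. For large asymmetries a resonance can be crossed in less than a collision time, and its usual justification fails. The rate equation nevertheless agrees with numerical solutions of the kinetic equations\cite{akita,kasai}. A recent analytic treatment\cite{chun} covers two cases: all orders in the conversion if the coherence is quasi-stationary, and leading order if the crossing is linear. For an exactly linear crossing with constant mixing and damping, the survival probability is known in closed form and is independent of the damping\cite{AS,VS}. The dependence on the opacity was studied numerically in ref.\cite{BK}. It is significant at small asymmetry and negligible at large asymmetry.

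Rigorous estimates for strong damping are available in the theory of open quantum systems\cite{BFNPY,gong,BFGY}, including time-uniform ones for constant generators\cite{eternal}. They control \emph{absolute} errors, typically of the order of the ratio of coupling to damping. Such an error can far exceed the occupation number of a dark matter mode.

{\bf Motivation and goals:} What is needed is a solution whose \emph{relative} error is controlled for every history of the medium, whether the resonance is crossed slowly, suddenly, tangentially or many times. To our knowledge no such result is available. We provide one for any number of active and sterile species, together with the best history-independent bound on the sensitivity to the opacity.

Our tools are classical. The Riccati equation and its iteration are standard in the elimination of fast variables\cite{koko}. The comparison inequalities are of Schwarz--Pick type\cite{garnett,harris}, a principle that also constrains passive optical devices\cite{tuning}. The extremal history is the hyperbolic secant pulse of refs.\cite{RZ,MH}. The new content is the resulting relative bounds on sterile production and their optimality.

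{\bf Summary of results:} Let $n$ be the equilibrium occupation. For one sterile species write $N_s=n(1-e^{-\D})$. The general definition of $\D$ is eqn.~(\ref{depth}).

\begin{itemize}
\item For one active and one sterile species with mixing term $g(t)$ and detuning $\delta(t)$, define
\be
\D_1=2\int_0^{t_f}\!dt\int_0^t\!dt'\,g(t)g(t')\,e^{-\frac12\int_{t'}^t\Gamma}\cos\Big(\int_{t'}^t\delta\Big)\,.\label{D1two}
\ee
If $\Gamma(t)/4|g(t)|\geq\gr\geq1$ at all times, then for \emph{every} $\delta(t)$
\be
\frac{1+\sqrt{1-\gr^{-2}}}{2}\;\leq\;\frac{\D}{\D_1}\;\leq\;\frac{2}{1+\sqrt{1-\gr^{-2}}}\,.\label{headline}
\ee
The upper constant is optimal, and no upper bound exists for $\gr<1$. The same inequality holds for any number of species.

\item $\D_1$ is the first member of a sequence that converges to $\D$, geometrically and uniformly in time if $\gr>1$. The condition on $\gr$ can be replaced by the weaker condition (\ref{xi}), which also covers weak damping at small mixing. An explicit relative error bound for the usual rate equation follows.

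\item For arbitrary damping and mixing, two media yield sterile occupations that differ at most by a factor $R$, where $\ln R$ is the largest hyperbolic distance between their self-energies. In particular
\be
\Big|\frac{\partial\ln N_s}{\partial\ln\Gamma}\Big|\leq\sqrt{1-N_s/n}\label{slope}
\ee
under a rescaling of the whole function $\Gamma(t)$. This is optimal at every value of $N_s$. A corresponding bound holds for momentum-changing collisions.

\item Under $\Gamma\to\lambda\Gamma$, the possible curves $N_s(\lambda)/n$ and their limits are exactly the functions $1-|F(\lambda)|^2$, with $F$ analytic and bounded by one in the right half plane.
\end{itemize}

\section{The Model}\label{sec:model}

Fix a comoving momentum and a helicity, and consider $\mathcal{N}_a$ active and $\mathcal{N}_s$ sterile species. The matrix of occupation numbers $N_{\alpha\beta}=\langle a^\dagger_\beta a_\alpha\rangle$ obeys
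\be
\dot N=-i[H,N]-\frac12\{\widehat\Gamma,N\}+n\,\widehat\Gamma~~;~~
H=\begin{pmatrix}H_a&G\\G^\dagger&H_s\end{pmatrix}~~;~~
\widehat\Gamma=\begin{pmatrix}\Gamma&0\\0&0\end{pmatrix}\,.\label{QKE}
\ee
For two species and constant coefficients these are the kinetic equations of ref.\cite{boya}, with equal equilibrium occupations for the two modes. Here every block is an arbitrary piecewise continuous function on $0\leq t\leq t_f$. The matrix $H$ is Hermitian and $\Gamma$ is positive definite. Initially the active species are in equilibrium and the sterile ones are absent, $N(0)=n(0)P_a$, where $P_{a,s}$ project on the two sectors. We take $n$ to be constant unless stated otherwise.

Let $U(t,t')$ be the propagator of $\dot\psi=-(iH+\widehat\Gamma/2)\psi$. The matrix $n-N$ obeys the homogeneous part of (\ref{QKE}) with source $\dot n$. Hence
\be
N(t_f)=n(t_f)-n(0)\,U(t_f,0)P_sU^\dagger(t_f,0)-\int_0^{t_f}\!dt\;\dot n(t)\,U(t_f,t)U^\dagger(t_f,t)\,.\label{Nsol}
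\ee
For constant $n$ the sterile block is $N_s=n(1-U_{ss}U_{ss}^\dagger)$, with $U_{ss}=P_sU(t_f,0)P_s$. We define the \emph{optical depth}
\be
\D=-\ln\det(1-N_s/n)=-\ln|\det U_{ss}|^2\,.\label{depth}
\ee
For small occupations the total number of sterile particles in the mode is $n\D$. If $n$ varies, eqn.~(\ref{QKE}) is linear in $n$ with a positive kernel, so $N_s$ lies between $n_{\min}$ and $n_{\max}$ times $1-U_{ss}U_{ss}^\dagger$.

A time dependent unitary rotation of the sterile states removes $H_s$. It changes neither $\D$ nor the norm of $G$, so we set $H_s=0$. The medium then enters through
\be
K(t)=\frac12\Gamma(t)+iH_a(t)~~;~~K+K^\dagger=\Gamma\,.
\ee
We write $\|\cdot\|$ for the operator norm and $\Gm(t)$ for the smallest eigenvalue of $\Gamma(t)$.

For two species we may instead subtract $H_s$ from both diagonal entries. With momentum $k$, vacuum mixing angle $\theta$ and matter potential $V$, this gives
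\be
G=g=\frac{\delta M^2}{4k}\sin2\theta~~;~~K=\frac\Gamma2+i\delta~~;~~\delta=V-\frac{\delta M^2}{2k}\cos2\theta\,.\label{two}
\ee
Since $\Delta E=\sqrt{\delta^2+4g^2}$, the ratio $\wtg$ takes its largest value, $\Gamma/4|g|$, at resonance. In general we define
\be
\gr=\inf_t\frac{\Gm(t)}{4\|G(t)\|}\,.\label{gr}
\ee
This quantity does not involve the potential.

\subsection{The distance between two media}

Consider two media $K_0(t),K_1(t)$ with $\Gamma_j=K_j+K_j^\dagger>0$, and set $E=K_1-K_0$. Define
\be
\sigma=\sup_t\big\|\Gamma_0^{-1/2}E\,\Gamma_1^{-1/2}\big\|~~;~~
R=\big(\sigma+\sqrt{1+\sigma^2}\big)^2~~;~~
c=\sqrt{1+\sigma^2}=\frac{R^{1/2}+R^{-1/2}}{2}\,.\label{R}
\ee
For one active species, $\ln R$ is the largest hyperbolic distance between $K_0(t)$ and $K_1(t)$ in the right half plane.

Using $K_0^\dagger+K_1=\Gamma_0+E$ and $\Gamma_1=\Gamma_0+E+E^\dagger$, we find
\be
(K_0^\dagger+K_1)^\dagger\,\Gamma_0^{-1}(K_0^\dagger+K_1)=\Gamma_1+E^\dagger\Gamma_0^{-1}E\,.
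\ee
Therefore $c=\sup_t\|\Gamma_0^{-1/2}(K_0^\dagger+K_1)\Gamma_1^{-1/2}\|$, and for any active vectors $x,y$
\be
\big|x^\dagger(K_0^\dagger+K_1)y\big|\leq c\,\big(x^\dagger\Gamma_0x\big)^{1/2}\big(y^\dagger\Gamma_1y\big)^{1/2}\,.\label{CS}
\ee
This form of $c$ is symmetric in the two media. It follows that $\sigma$ is symmetric, and hence unchanged under $K_j\to K_j^\dagger$.

Two special cases will be used.

\textbf{a): change of opacity.} Suppose the media have the same $H_a$ and $\Gamma_0/R_0\leq\Gamma_1\leq R_0\Gamma_0$. The singular values of $A=\Gamma_0^{-1/2}\Gamma_1^{1/2}$ lie between $R_0^{-1/2}$ and $R_0^{1/2}$, and $\sigma=\frac12\sup_t\|A-(A^\dagger)^{-1}\|$. Hence $R\leq R_0$.

\textbf{b): small perturbation.} Suppose $\|E\|\leq\epsilon\,\Gm_0/2$ with $\epsilon<1$. Then $\Gamma_1\geq(1-\epsilon)\Gm_0$, so $\sigma\leq\epsilon/(2\sqrt{1-\epsilon})$. This gives $R\leq1/(1-\epsilon)$.

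\subsection{The linear problem}

If the sterile amplitude is held fixed, the active amplitude is described by an $\mathcal{N}_a\times\mathcal{N}_s$ matrix $Y$ that obeys a linear equation. Define
\be
W[K]=2\,\RE\int_0^{t_f}\!dt\;\Tr G^\dagger Y~~;~~\dot Y=G-KY~~;~~Y(0)=0\,.\label{W}
\ee
Let $Y^{(0)},Y^{(1)}$ be the solutions in two media with the same $G\not\equiv0$. Integrating the derivative of $\Tr Y^{(0)\dagger}Y^{(1)}$ and taking the real part gives
\be
\frac{W[K_0]+W[K_1]}{2}=\RE\Tr\Big[Y^{(0)\dagger}Y^{(1)}\big|_{t_f}+\int_0^{t_f}\!dt\;Y^{(0)\dagger}(K_0^\dagger+K_1)Y^{(1)}\Big]\,.\label{cross}
\ee
For equal media this reads
\be
W[K]=\Tr\Big[Y^\dagger Y\big|_{t_f}+\int_0^{t_f}\!dt\;Y^\dagger\Gamma Y\Big]>0\,.\label{Wpos}
\ee
Apply (\ref{CS}) column by column, followed by the Cauchy--Schwarz inequality. Since $c\geq1$, the right side of (\ref{cross}) is at most $c\sqrt{W[K_0]W[K_1]}$. Solving for the ratio,
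\be
R^{-1}\leq\frac{W[K_1]}{W[K_0]}\leq R\,.\label{lin}
\ee

We also need an elementary estimate. Let $\dot X=-AX+f$ with $X(0)=0$ and $A+A^\dagger\geq a(t)>0$. The propagator of $-A$ has norm at most $\exp(-\frac12\int_{t'}^ta)$. For any non-decreasing function $M(t)$ we therefore have
\be
\|f(t)\|\leq\tfrac12a(t)M(t)~~\text{for all }t\quad\Longrightarrow\quad\|X(t)\|\leq M(t)~~\text{for all }t\,.\label{est}
\ee

\section{Production of the sterile species}\label{sec:prod}

The exact problem can be written as a linear problem in a self-consistent medium. Suppose that
\be
\dot Y=G-(K-YG^\dagger)Y~~;~~Y(0)=0\label{ric}
\ee
has a solution on $[0,t_f]$, and define $X$ by $\dot X=-G^\dagger YX$, $X(0)=1$. Then the blocks $\psi_a=-iYX$, $\psi_s=X$ solve
\be
\dot\psi_a=-K\psi_a-iG\psi_s~~;~~\dot\psi_s=-iG^\dagger\psi_a\,.\label{amp}
\ee
Hence $U_{ss}=X(t_f)$, and Liouville's formula for $\det X$ gives
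\be
\D=2\,\RE\int_0^{t_f}\!dt\;\Tr G^\dagger Y=W[K-YG^\dagger]\,.\label{DW}
\ee

This suggests the sequence of linear problems
\be
Y_0=0~~;~~\dot Y_{\ell+1}=G-(K-Y_\ell G^\dagger)Y_{\ell+1}~~;~~Y_{\ell+1}(0)=0~~;~~\D_{\ell+1}=W[K-Y_\ell G^\dagger]\,.\label{iter}
\ee
Its first member is
\be
\D_1=2\,\RE\int_0^{t_f}\!dt\int_0^t\!dt'\;\Tr G^\dagger(t)\,U_a(t,t')\,G(t')\,,\label{D1}
\ee
where $U_a$ propagates the active species without sterile mixing. For two species this is eqn.~(\ref{D1two}).

\subsection{Convergence and relative error}

Let $m(t)=\sup_{t'\leq t}\|Y_1(t')\|$. Our \emph{only} assumption is that there is a number $\xi$ with
\be
\sup_t\frac{2\|G(t)\|\,m(t)}{\Gm(t)}\leq\xi\leq\frac14\,.\label{xi}
\ee
It can be checked from the first linear problem alone. Introduce
\be
\eta=\frac{1-\sqrt{1-4\xi}}{2}\leq\frac12~~;~~q=\frac{\eta}{1-\eta}\leq1\,,\label{q}
\ee
so that $\eta(1-\eta)=\xi$ and $1+q=1/(1-\eta)$. Write $A_\ell=K-Y_\ell G^\dagger$.

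\textbf{a): the iterates are bounded.} We claim that $\|Y_\ell\|\leq(1+q)m$ for all $\ell$. This holds for $\ell=0$. If it holds for $\ell$, then (\ref{xi}) gives
\be
\|Y_\ell\|\,\|G\|\leq\tfrac12\eta\,\Gm~~;~~A_\ell+A_\ell^\dagger\geq(1-\eta)\Gm\,.\label{small}
\ee
The difference $X=Y_{\ell+1}-Y_1$ obeys $\dot X=-A_\ell X+Y_\ell G^\dagger Y_1$. The norm of the source is at most $\frac12\eta\Gm\,m=\frac12(1-\eta)\Gm\,qm$. By (\ref{est}), $\|X\|\leq qm$, which proves the claim for $\ell+1$.

\textbf{b): the iterates converge.} The differences $X_\ell=Y_{\ell+1}-Y_\ell$ obey $\dot X_\ell=-A_\ell X_\ell+X_{\ell-1}G^\dagger Y_\ell$. By (\ref{small}),
\be
\|X_\ell(t)\|\leq\frac14\int_0^t\!dt'\;\Gm\,\|X_{\ell-1}\|
\qquad\Longrightarrow\qquad
\|X_\ell(t)\|\leq\frac{m(t_f)}{\ell!}\Big(\frac14\int_0^t\Gm\Big)^\ell\,.
\ee
Thus $Y_\ell$ converges uniformly on $[0,t_f]$. The limit $Y$ solves (\ref{ric}) and also satisfies the bounds of step a).

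\textbf{c): the error decreases by a factor $q$ at each step.} The errors $e_\ell=Y-Y_\ell$ obey $\dot e_{\ell+1}=-A_\ell e_{\ell+1}+e_\ell G^\dagger Y$, with $\|G^\dagger Y\|\leq\frac12(1-\eta)\Gm\,q$. Starting from $e_0=Y$ and applying (\ref{est}) repeatedly,
\be
\|e_\ell\|\leq q^\ell(1+q)\,m~~;~~\|e_\ell G^\dagger\|\leq\tfrac12q^\ell\eta\,\Gm\,.\label{err}
\ee

\textbf{d): comparison.} By (\ref{DW}) and (\ref{iter}), $\D$ and $\D_\ell$ are values of the same functional $W$. The two media differ by $e_{\ell-1}G^\dagger$, and each has damping at least $(1-\eta)\Gm$. Eqn.~(\ref{err}) then gives $\sigma\leq q^\ell/2$, so that $\ln R=2\,\mathrm{arsinh}\,\sigma\leq q^\ell$. For $\ell=1$ one of the media is $K$ itself, and case b) of section \ref{sec:model} with $\epsilon=\eta$ gives $R\leq1+q$.

Inserting these values in (\ref{lin}) yields our main result. \emph{For any number of species and any history that satisfies (\ref{xi}), $\D_\ell\to\D$ and}
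\be
\frac{1}{1+q}\leq\frac{\D}{\D_1}\leq1+q~~;~~\Big|\ln\frac{\D}{\D_\ell}\Big|\leq q^\ell\quad(\ell\geq1)\,.\label{main}
\ee
No derivative of the coefficients appears, and $\D$ need not be small.

\subsection{Weak and strong damping}

\subsubsection{Strong damping: $\gr\geq1$}

Applying (\ref{est}) to $\dot Y_1=G-KY_1$ gives $m\leq1/(2\gr)$. Condition (\ref{xi}) therefore holds for \emph{every} potential, with
\be
\xi=\frac{1}{4\gr^2}~~;~~q=\Big(\gr-\sqrt{\gr^2-1}\Big)^2~~;~~1+q=\frac{2}{1+\sqrt{1-\gr^{-2}}}\,.\label{qstrong}
\ee
This proves (\ref{headline}). The error is at most a factor $2$ even at $\gr=1$, and $q\simeq1/(4\gr^2)$ for large $\gr$.

To see that the result is optimal, take two species with constant $g>0$, constant $\Gamma$ and $\delta=0$. For $\gr\geq1$ the solution of (\ref{ric}) tends to $\gr-\sqrt{\gr^2-1}=\sqrt q$. Thus
\be
\frac{\D}{t_f}\to2g\sqrt q~~;~~\frac{\D_1}{t_f}\to\frac{4g^2}{\Gamma}~~;~~\frac{\D}{\D_1}\to2\gr\sqrt q=1+q\,.
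\ee
The rate $2g\sqrt q$ is the slow quasiparticle width of ref.\cite{boya} at resonance. So the static resonance is the worst case among all histories.

For $\gr<1$ the same medium gives
\be
U_{ss}=e^{-\Gamma t_f/4}\Big[\cos\omega t_f+\frac{\Gamma}{4\omega}\sin\omega t_f\Big]~~;~~\omega=g\sqrt{1-\gr^2}\,.
\ee
This vanishes at a finite time, at which $\D$ is infinite while $\D_1$ is finite. The threshold $\gr=1$, the exceptional point of the static problem, \emph{cannot} be lowered.

We do not claim that the lower constant in (\ref{main}) is optimal, but its order is. For constant $u=2\delta/\Gamma$ and large $\gr$, the fixed point of (\ref{ric}) is $g/K+g^3/K^3+\cdots$. At late times this gives
\be
\frac{\D}{\D_1}\to1+q\,\frac{1-3u^2}{(1+u^2)^2}+\mathcal{O}(q^2)\,,
\ee
which is $1-9q/16+\mathcal{O}(q^2)$ at $u^2=5/3$.

\subsubsection{Weak damping: $\gr<1$}

Condition (\ref{xi}) can still hold, because $m$ is small whenever little is produced. Let $\beta$ be the largest value of $\D_1$ over final times up to $t_f$. Eqn.~(\ref{Wpos}) gives $m^2\leq\beta$. Hence (\ref{main}) holds with
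\be
\xi=\frac{\sqrt\beta}{2\gr}\qquad\text{whenever}\qquad\gr\geq2\sqrt\beta\,.\label{weak}
\ee
Away from resonance the condition is milder still. In a static two-species medium $m\leq2|g/K|$, so we may take $\xi=4g^2/(\Gamma|K|)$. For $\wtg\ll1$ and a small mixing angle $\theta_m$ in the medium, this is approximately $2\theta_m^2/\wtg$.

\subsection{The rate equation}

For two species, the local rate equation used in refs.\cite{akita,kasai,chun} gives the optical depth
\be
\D_B=\int_0^{t_f}\!dt\;\frac{g^2\,\Gamma}{\delta^2+\Gamma^2/4}=2\,\RE\int_0^{t_f}\!dt\;g\,Y_B~~;~~Y_B=\frac gK\,.\label{DB}
\ee
Assume now that $g>0$, that the coefficients are continuously differentiable, and that
\be
\zeta=\sup_t\frac{2}{\Gamma}\Big|\frac{\dot Y_B}{Y_B}\Big|<1\,.
\ee
Then $Y_B$ solves $\dot Y=g-K'Y$ \emph{exactly} in the medium $K'=K-\dot Y_B/Y_B$. By case b) of section \ref{sec:model}, this medium is related to $K$ by $R\leq1/(1-\zeta)$.

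It remains to account for the initial value $y_0=|Y_B(0)|$. Use the norm defined by the right side of (\ref{Wpos}) in the medium $K'$. Integrating $d|Y|^2/dt$ shows that $Y_B$ has norm $\sqrt{\D_B+y_0^2}$, and that the homogeneous solution with the same initial value has norm $y_0$. Their difference has norm $\sqrt{W[K']}$. The triangle inequality, together with (\ref{lin}) and (\ref{main}), gives
\be
\frac{1-\zeta}{1+q}\Big(\sqrt{\D_B+y_0^2}-y_0\Big)^2\leq\D\leq\frac{1+q}{1-\zeta}\Big(\sqrt{\D_B+y_0^2}+y_0\Big)^2\,.\label{rate}
\ee
Once $\D_B\gg y_0^2$, the rate equation thus has a relative error of at most about $q+\zeta$. This is so in both damping regimes. The additional time scales found in ref.\cite{boya} for weak damping affect $\D$ only within this error and the boundary term.

At a resonance $\zeta$ is of order $4|\dot\delta|/\Gamma^2$, so $\zeta\ll1$ is the quasi-stationarity condition of refs.\cite{kasai,chun}. When it fails, (\ref{main}) remains valid. For example, take constant $g,\Gamma$ and $\delta=\delta_0+A\cos\Omega t$. Expanding the phase of (\ref{D1two}) in Bessel functions gives
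\be
\frac{\D_1}{t_f}\to g^2\Gamma\sum_{j=-\infty}^\infty\frac{J_j^2(A/\Omega)}{(\delta_0+j\Omega)^2+\Gamma^2/4}\,.
\ee
For $\gr\geq1$ this is the exact production rate to within the factor (\ref{qstrong}), for all $A$ and $\Omega$.

\section{Dependence on the damping: the limits of quantum Zeno suppression}\label{sec:zeno}

We now drop condition (\ref{xi}). Consider two media $K_0,K_1$ with the same $G$. Let $\psi_0,\psi_1$ solve (\ref{amp}) with a common initial unit vector. Denote their active components by $x_j(t)$ and their final values by $\phi_j$. The mixing terms cancel in the derivative of $\psi_0^\dagger\psi_1$. Hence for any orthogonal projector $\Pi$,
\be
1-\phi_0^\dagger\Pi\phi_1=\phi_0^\dagger(1-\Pi)\phi_1+\int_0^{t_f}\!dt\;x_0^\dagger(K_0^\dagger+K_1)x_1\,.\label{ident}
\ee
For equal media this becomes
\be
p_j\equiv1-\|\Pi\phi_j\|^2=\|(1-\Pi)\phi_j\|^2+\int_0^{t_f}\!dt\;x_j^\dagger\Gamma_jx_j\,.
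\ee
By (\ref{CS}) and the Cauchy--Schwarz inequality, the modulus of the right side of (\ref{ident}) is at most $c\sqrt{p_0p_1}$. The modulus of the left side is at least $1-\sqrt{(1-p_0)(1-p_1)}$. In particular $p_0$ and $p_1$ can vanish only together. Otherwise write $p_j=\sech^2s_j$ with $s_j\geq0$. The inequality becomes $\cosh(s_0-s_1)\leq c$, so that
\be
|s_1-s_0|\leq\tfrac12\ln R~~;~~R^{-1}\leq p_1/p_0\leq R\,.\label{pick}
\ee

For a sterile unit vector $\chi$, eqn.~(\ref{Nsol}) gives
\be
\chi^\dagger N_s\chi=n(0)\Big[1-\|P_sU^\dagger(t_f,0)\chi\|^2\Big]+\int_0^{t_f}\!dt\;\dot n(t)\Big[1-\|U^\dagger(t_f,t)\chi\|^2\Big]\,.
\ee
As a function of $t_f-t$, the vector $U^\dagger(t_f,t)\chi$ obeys (\ref{amp}) with $K\to K^\dagger$ and $G\to-G$. This leaves $R$ unchanged, so (\ref{pick}) applies to each bracket, with $\Pi=P_s$ and $\Pi=1$ respectively. Therefore, \emph{for any number of species, any history and any non-decreasing $n(t)$,}
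\be
R^{-1}N_s^{(0)}\leq N_s^{(1)}\leq R\,N_s^{(0)}\label{harnack}
\ee
\emph{as an inequality between matrices.} For constant $n$, the first relation in (\ref{pick}) is stronger. Applied to $\Gamma\to\lambda\Gamma$ with $\lambda\to1$ it gives (\ref{slope}), because $|d\ln p/ds|=2\sqrt{1-p}$.

Thus no choice of potential, mixing or flavor structure can make production rise faster than $\Gamma$ or fall faster than $1/\Gamma$.

\subsection{Optimality and the possible Zeno curves}

Take two species, constant $K$ with $\RE K\geq0$, and $g(t)=b\,\sech(bt)$ on the whole time axis, with $b>0$. Direct substitution shows that (\ref{amp}) is solved by
\be
\psi_a=\frac{-ib\,\sech(bt)}{K+b}~~;~~\psi_s=\frac{K-b\tanh(bt)}{K+b}~~;~~U_{ss}=\frac{K-b}{K+b}\,.\label{pulse}
\ee
For $\delta=0$ this gives
\be
N_s=n\,\sech^2\Big[\frac12\ln\frac{\Gamma}{2b}\Big]\,.
\ee
The first relation in (\ref{pick}) is then an \emph{equality} whenever $\Gamma_0$ and $\Gamma_1$ lie on the same side of $2b$. Likewise (\ref{slope}) is saturated at every value of $N_s$.

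The same solution lets us find all possible dependences on the damping strength. Fix a two-species history and replace $\Gamma(t)$ by $\lambda\Gamma(t)$. The amplitude $F(\lambda)=U_{ss}$ is entire in $\lambda$. For $\RE\lambda\geq0$ the evolution is a contraction, so $|F|\leq1$ there. By Montel's theorem, any limit of curves $N_s(\lambda)/n$ is again of the form $1-|F|^2$, with $F$ analytic and bounded by one for $\RE\lambda>0$.

For the converse we use Carath\'eodory's theorem (ref.\cite{garnett}, chapter I, theorem 2.1), transferred from the disc to the half plane. It states that every such $F$ is a locally uniform limit of finite products
\be
B(\lambda)=e^{i\alpha}\prod_j\frac{\lambda+i\delta_j-b_j}{\lambda+i\delta_j+b_j}~~;~~b_j>0~,~~\alpha,\delta_j\in\mathbb{R}\,.
\ee
Choose units in which $\Gamma=2$. Apply in succession pulses (\ref{pulse}) with parameters $b_j$ and detunings $\delta_j$, each restricted to $|b_jt|\leq L$ about its center. We have $|K+b_j|\geq b_j$. So at the two ends of its window, the solution (\ref{pulse}) differs from a purely sterile vector by $\mathcal{O}(e^{-L})$, uniformly for $\RE\lambda\geq0$. The evolution is a contraction, so these errors at most add. The total amplitude is therefore $e^{-i\alpha}B(\lambda)+\mathcal{O}(e^{-L})$.

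We conclude that \emph{a function of $\lambda>0$ is a locally uniform limit of curves $N_s(\lambda)/n$ if and only if it equals $1-|F(\lambda)|^2$, with $F$ analytic and $|F|\leq1$ for $\RE\lambda>0$.} A varying mixing term is not needed for this. The change of time variable $d\tau=g\,dt/g_0$ makes the mixing equal to a constant $g_0$ and moves all the time dependence into $\Gamma$ and $\delta$.

\subsection{Momentum-changing collisions}

The proof of (\ref{pick}) does not require the relaxation form of the collision term. Let $n_k$ be a time independent and flavor independent Fermi--Dirac distribution. Suppose that the deviations $\varrho_k=N_k-n_k$ obey
\be
\dot\varrho_k=-i[H_k(t),\varrho_k]-(\mathcal{C}(t)\varrho)_k\,,
\ee
where $\mathcal{C}$ is symmetric and non-negative in the scalar product $\sum_k\Tr\varrho_k^\dagger\varrho'_k/[n_k(1-n_k)]$. This is the form of a linearized collision operator with detailed balance. It may include elastic scattering and conserve lepton number.

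The commutator is skew in this scalar product, so (\ref{ident}) holds with $K=\mathcal{C}$. Let $\mathcal{C}_0/R\leq\mathcal{C}_1\leq R\,\mathcal{C}_0$. This is the case if all squared scattering amplitudes change by at most a factor $R$. The two operators have the same kernel, and case a) of section \ref{sec:model} applies on its orthogonal complement.

Take $\Pi$ to project on the initial deviation $\varrho_k=-n_kP_s$. Then $p=Z(2-Z)$, where
\be
Z=\frac{\sum_k\Tr N_{s,k}/(1-n_k)}{\mathcal{N}_s\sum_kn_k/(1-n_k)}\,.
\ee
Hence $Z(2-Z)$ changes by at most a factor $R$. Far from equilibration, this bounds the change in the total sterile number weighted by $1/(1-n_k)$.

\section{Consequences for cosmological production of sterile neutrinos}

With standard model interactions, $\Gamma\sim G_F^2T^4k$ up to a coefficient of order unity\cite{NR}. Setting this coefficient to one and $\delta M^2=m_s^2$, eqn.~(\ref{two}) gives
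\be
\frac{\Gamma}{4g}=\frac{k\,\Gamma}{m_s^2\sin2\theta}\simeq12\,\Big(\frac{k}{3T}\Big)^2\Big(\frac{T}{100~\mathrm{MeV}}\Big)^6\Big(\frac{10~\mathrm{keV}}{m_s}\Big)^2\,\frac{10^{-6}}{\sin2\theta}\,.
\ee
The condition $\gr\geq1$ is much weaker than $\wtg\gg1$, which holds only near a resonance\cite{boya}.

\begin{itemize}
\item{\bf The QCD epoch:} For the reference values above, $q\simeq2\times10^{-3}$ over the whole evolution down to $100~\mathrm{MeV}$. The optical depth is then given by (\ref{D1two}) to about $0.2\%$, however the lepton asymmetry varies. This includes a potential generated by the back-reaction of the sterile neutrinos, since (\ref{main}) holds for whichever $V(t)$ is realized.

\item{\bf Lower temperatures:} For optical depths of order $10^{-3}$, eqn.~(\ref{weak}) extends the result down to $\gr\simeq0.06$. Beyond that, (\ref{xi}) should be evaluated directly.

\item{\bf Fast resonances:} For a linear crossing with constant $g$ and $\Gamma$, both $\D_1$ and $\D_B$ equal $2\pi g^2/|\dot\delta|$, which is also the exact result\cite{AS,VS}. Eqn.~(\ref{main}) shows that exponentiating $\D_1$ remains accurate for crossings of \emph{any} shape and speed. In the strongly damped model of ref.\cite{chun}, it provides an all-orders formula without quasi-stationarity or linearity.

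\item{\bf Hadronic uncertainties:} If the opacity is known to within a factor $R$ at all times, then at fixed potential each sterile occupation number is known to within the same factor, by (\ref{harnack}). Zeno suppression does not improve on this. A weakly populated mode held at resonance with $\gr\gg1$ has $N_s\propto1/\Gamma$, the \emph{largest} sensitivity allowed. The insensitivity found in ref.\cite{BK} has a different origin, namely that the mode is swept across the whole resonance, whose area is independent of $\Gamma$.
\end{itemize}

\section{Conclusions}

We have extended the static solution of ref.\cite{boya} to any number of species in a medium with an arbitrary history. Under condition (\ref{xi}), the optical depth is the limit of the sequence (\ref{iter}), with the relative errors (\ref{main}). The condition holds for every potential as soon as the damping is at least critical at resonance, and in that case both the threshold and the upper constant are optimal. Without any condition on the damping, the sterile occupation obeys the comparison inequality (\ref{harnack}), and its possible dependences on the damping strength have been determined completely.

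These results have limits. They take the Markovian kinetic equation as given, and the formula for $\D$ assumes the relaxation form of the collision term. The optimal lower constant in (\ref{main}) remains open. When two self-consistent cosmologies are compared, any difference between their lepton asymmetry potentials must be included in $R$, and we have not bounded that difference.

\textbf{In summary:} At and above critical damping, a single double integral gives the optical depth for every history to within a factor $2/(1+\sqrt{1-\gr^{-2}})$. At any damping, quantum Zeno suppression is never stronger than $1/\Gamma$.

\end{document}
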